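\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Analytic bound on the flux of ultra-high energy neutrinos in the
ADD model from IceCube and Auger data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{%
For a single-flavor diffuse neutrino flux $kE_\nu^{-2}$ between
$7.2\times10^{16}$ eV and $2.5\times10^{19}$ eV, a closed-form upper
bound on $k$ is derived in the ADD model. It needs no set of parton
distributions and no value of the minimal black hole mass. Under stated
assumptions on neutrino propagation and detector acceptance,
$k<2.3\times10^{-9}$ GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ at 90\% C.L.
for $2\leqslant n\leqslant6$ extra dimensions and every gravity scale
$M_D$ allowed by the LHC. This is 2.8 to 4.4 times below the previous
bound in this model, depending on $n$.}

\maketitle

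\section{Introduction}
\label{sec:intr}

Limits on the flux of ultra-high energy (UHE) neutrinos are used \\
-- to constrain the composition and the sources of cosmic rays; \\
-- to test interpretations of the 220 PeV event seen by KM3NeT
\cite{KM3}; \\
-- to restrict decays of superheavy relics. \\
Each such limit depends on the neutrino-nucleon cross section at
energies which no collider has reached.

We write the isotropic single-flavor flux, with flavor ratio $1:1:1$, as
\begin{equation}\label{flux}
\frac{dN}{dE_\nu}=k\,E_\nu^{-2},
\end{equation}
and give $k$ in GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ throughout. With
Standard Model (SM) cross sections, the search for downward-going (DG)
and Earth-skimming (ES) neutrinos at the Pierre Auger Observatory (PAO)
gave \cite{Auger15}
\begin{equation}\label{PAO15}
k<6.4\times10^{-9}.
\end{equation}
This was later lowered to $4.4\times10^{-9}$ \cite{Auger19} and to
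$3.5\times10^{-9}$ \cite{Auger23}. The strongest single limit near 1 EeV
now comes from 12.6 years of IceCube data \cite{IC25}, and above 50 EeV
from ARA \cite{ARA}. A combination of published searches is given in
\cite{Troitsky}. All these limits assume the SM.

In the ADD model \cite{ADD}, with $n$ extra dimensions and gravity scale
$M_D$, neutrinos are absorbed more strongly in the Earth, so SM limits
need not hold. Astashenkov and Kisselev \cite{AK} computed the PAO bound
in this model numerically. They found it to be stronger than
\eqref{PAO15} only for $M_D\lesssim3$ TeV, and weaker than \eqref{PAO15}
at larger $M_D$. The former region is excluded by ATLAS, which requires
\cite{ATLAS}
\begin{equation}\label{LHC}
M_D>11.2,\ 8.5,\ 7.1,\ 6.4,\ 5.9\ \mathrm{TeV}
\quad\text{for}\quad n=2,\ 3,\ 4,\ 5,\ 6 .
\end{equation}
To our knowledge, no flux bound below \eqref{PAO15} has been established
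in the remaining region.

The dependence of event rates on the cross section was studied in
\cite{KW,AFGS,Hussain}. For IceCube, the closest work is that of Yoshida
\cite{Yoshida}, who used the 2007 data and obtained a limit at the level
of $10^{-7}$ for black hole production with $M_D=1$ TeV. It is also
known that graviton exchange takes only a small part of the neutrino
energy \cite{EMR,IMM}. We use this fact below.

Our aim is to obtain a bound on $k$ from the present IceCube and PAO data
that holds in the whole region \eqref{LHC}. To this end we bound the
gravitational cross sections from above, and then the part of each
exposure that they can remove.

\section{Bounds on neutrino-nucleon cross sections}
\label{sec:cs}

As in \cite{AK}, a neutrino and a parton with invariant energy
$\sqrt{\hat s}$ either scatter by graviton exchange or form a black hole.
The eikonal amplitude is \cite{GRW,EMR}
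\begin{equation}\label{eik}
A=-2i\hat s\int d^2b\,e^{iqb}\left[e^{i(b_c/b)^n}-1\right],\qquad
b_c^n=\frac{(4\pi)^{n/2-1}\,\Gamma(n/2)\,\hat s}{2M_D^{n+2}} .
\end{equation}
The neutrino loses the fraction $y=q^2/\hat s$ of its energy. Since
\eqref{eik} is valid at small angles, we use it for $y\leqslant1/4$, that
is, up to $60^\circ$ in the center-of-mass frame.

A black hole is formed with the cross section $\pi R_S^2$ \cite{FS} and
absorbs the neutrino ($y=1$). With $M_D$ defined as in \eqref{LHC} and
\eqref{eik},
\begin{equation}\label{RS}
R_S=\frac1{M_D}\left[\frac{2^n\pi^{(n-3)/2}\,
\Gamma\!\left(\frac{n+3}2\right)}{n+2}\,
\frac{\sqrt{\hat s}}{M_D}\right]^{\frac1{n+1}} .
\end{equation}
This exceeds the radius used in \cite{AK} by the factor
$[(2\pi)^{n-1}/4]^{1/(n+1)}>1$. We let both processes act for all
$\hat s\geqslant M_D^2$. A higher threshold, or a larger minimal black
hole mass, only lowers the cross sections.

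We have $d\hat\sigma=|A|^2dq^2/(16\pi\hat s^2)$. Extending the integral
to all $q$ and applying the Plancherel theorem gives
\begin{equation}\label{eiktot}
\hat\sigma_{\rm eik}\leqslant2\int d^2b\left[1-\cos(b_c/b)^n\right]
=2\pi b_c^2\,\Gamma(1-2/n)\cos(\pi/n),
\end{equation}
which equals $\pi^2b_c^2$ for $n=2$. Thus both parton cross sections are
at most $cM_D^{-2}(\hat s/M_D^2)^\alpha$. Here $\alpha=2/n$ for eikonal
scattering, $\alpha=1/(n+1)$ for black holes, and the constants $c$ are
read off from \eqref{eik}--\eqref{eiktot}.

Let $h(x)=\sum_ixf_i(x,\mu)$ be the momentum density of all partons at an
$x$-independent scale $\mu$. We need only two of its properties. The
first is the sum rule $\int_0^1h\,dx=1$. The second is that $h$ does not
increase with $x$, as is the case at high scales, where gluons and sea
quarks dominate at small $x$. Any such function is a mixture of steps,
\begin{equation}
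h(x)=\int dP(x_1)\,\frac{\theta(x_1-x)}{x_1},
\end{equation}
with $P$ a probability measure on $(0,1]$. Put $s=2m_NE_\nu$,
$x_0=M_D^2/s$ and $t=x_1/x_0$. A step with $t\leqslant1$ contributes
nothing to the cross section. For $t>1$ it contributes
\begin{equation}
\frac{c}{M_D^2}\,\frac1{x_1}\int_{x_0}^{x_1}\frac{dx}{x}
\left(\frac{x}{x_0}\right)^{\alpha}
=\frac{cs}{M_D^4}\,\frac{t^\alpha-1}{\alpha t}.
\end{equation}
The last factor is largest at $t^\alpha=1/(1-\alpha)$. Averaging over
$P$, we obtain
\begin{equation}\label{sumrule}
\sigma(E_\nu)\leqslant C\,\frac{s}{M_D^4},\qquad
C=c\,(1-\alpha)^{(1-\alpha)/\alpha},
\end{equation}
with $C=c$ for $\alpha=1$. The constants $C_{\rm eik}$ and $C_{\rm BH}$
are listed in table~\ref{tab}.

We shall need the total gravitational cross section $\sigma_{\rm tot}$
and the energy-loss cross section $\sigma_y=\int y\,d\sigma$. Let
$\varepsilon=E_\nu/(1\ \mathrm{EeV})$. For
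$0.072\leqslant\varepsilon\leqslant2.6$, the SM charged current (CC)
cross section \cite{CSMS} is well described by
$\sigma_{\rm CC}=1.1\times10^{-32}\varepsilon^{0.36}$ cm$^2$. Then
\eqref{sumrule} gives
\begin{equation}\label{ratios}
\frac{\sigma_{\rm tot}}{\sigma_{\rm CC}}\leqslant
\rho_{\rm tot}\,\varepsilon^{0.64},\qquad
\frac{\sigma_y}{\sigma_{\rm CC}}\leqslant\rho_y\,\varepsilon^{0.64},
\end{equation}
where
\begin{equation}\label{rho}
\rho_{\rm tot}=\frac{66.5\,(C_{\rm eik}+C_{\rm BH})}{(M_D/\mathrm{TeV})^4},
\qquad
\rho_y=\frac{66.5\,(C_{\rm eik}/4+C_{\rm BH})}{(M_D/\mathrm{TeV})^4}.
\end{equation}

\section{Exposures and the bound on the diffuse flux}
\label{sec:exp}

If no event is seen, the 90\% C.L. limit is \cite{FC}
\begin{equation}\label{kdef}
k<\frac{2.44}{W},\qquad W=\int dE_\nu\,E_\nu^{-2}\,\mathcal E(E_\nu),
\end{equation}
where $\mathcal E$ is the exposure summed over flavors. A lower bound on
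$W$ therefore suffices, and we may discard all showers produced by
gravitational interactions. We give $W$ in
GeV$^{-1}$\,cm$^2$\,s\,sr, and column depths $X$ in nucleons per cm$^2$.

We use the usual attenuation approximation \cite{AFGS,Yoshida}. In it,
the SM survival probability is $e^{-\sigma_{\rm CC}X}$, regeneration is
ignored, and lepton ranges are short compared with the neutrino
interaction length. We also ignore gravitational scattering of the
secondary charged leptons. In the region \eqref{LHC} and below 2.6 EeV,
it adds at most about 2\% to their energy-loss rate.

\subsection{SM exposures}

The SM values of $W$ in the window 72 PeV -- 2.6 EeV follow from
published fits of the KM3NeT event. IceCube and the PAO have no
candidates in this window. At the joint best fit $k=7.5\times10^{-10}$,
the expected numbers of events are 0.59 in IceCube (9 years), 0.40 in the
PAO and 0.013 in KM3NeT \cite{KM3,KM3b}. The last two numbers give
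$W=5.3\times10^8$ and $1.7\times10^7$.

With the 12.6-year IceCube exposure, the joint fit gives the all-flavor
value $3k=1.7\times10^{-9}$ \cite{IC25b}. A maximum likelihood fit to one
event predicts one event, so the three values of $W$ add up to
$1.76\times10^9$. Hence
\begin{equation}\label{WSM}
W_{\rm IC}^{\rm SM}=1.2\times10^9,\qquad
W_{\rm PAO}^{\rm SM}=5.3\times10^8 .
\end{equation}
As a check, the 50\% gain in exposure reported in \cite{IC25}, applied to
the 9-year value $7.9\times10^8$, also gives $1.2\times10^9$.

\subsection{Pierre Auger Observatory}

For ES neutrinos, both the projected area of the array and the column
depth are proportional to $|\cos\theta|$, where $\theta$ is the zenith
angle. Therefore
\begin{equation}
\mathcal E_{\rm ES}^{\rm SM}=\int_0^\infty dX\,X\,v(X)\,
e^{-\sigma_{\rm CC}X},
\end{equation}
where $v$ contains the production and detection of the tau lepton. We
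assume that $v$ does not increase with $X$, because a tau emerging more
steeply decays higher above the array.

Keep only the neutrinos that have had no gravitational interaction, and
put $r=\sigma_{\rm tot}/\sigma_{\rm CC}$. The substitution $X'=(1+r)X$
gives
\begin{equation}\label{ES}
\mathcal E_{\rm ES}\geqslant\frac1{(1+r)^2}\int_0^\infty dX'\,X'\,
v\!\left(\frac{X'}{1+r}\right)e^{-\sigma_{\rm CC}X'}
\geqslant\frac{\mathcal E_{\rm ES}^{\rm SM}}{(1+r)^2}.
\end{equation}
So the factor of \cite{AFGS}, used as an equality in \cite{AK}, is a
lower bound. By \eqref{ratios}, throughout the window it is at least
\begin{equation}\label{eta}
\eta=(1+1.843\,\rho_{\rm tot})^{-2}.
\end{equation}

DG neutrinos cross at most $2.2\times10^{28}$ cm$^{-2}$ of air. In the
region \eqref{LHC}, eq.~\eqref{sumrule} gives
$\sigma_{\rm tot}\leqslant3.8\times10^{-31}$ cm$^2$ up to
$2.5\times10^{19}$ eV. Their absorption is thus below 1\%, and we neglect
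it.

In ref.~\cite{Auger19}, which uses a subset of the same data, the total
is $W=2.39/(4.4\times10^{-9})$. DG events supply 21\% of it, and 90\% of
it lies between $10^{17}$ eV and $2.5\times10^{19}$ eV. So DG events in
this range supply at least 11\%. Let $W_{\rm DG}$ denote the SM
contribution of DG events over the whole range of our flux; then
$W_{\rm DG}\geqslant5.9\times10^7$. The ES part of $W_{\rm PAO}^{\rm SM}$
is at least $W_{\rm PAO}^{\rm SM}-W_{\rm DG}$, and so
\begin{equation}\label{WPAO}
W_{\rm PAO}\geqslant\eta\,W_{\rm PAO}^{\rm SM}+(1-\eta)\,W_{\rm DG}
\geqslant(0.59+4.71\,\eta)\times10^8 .
\end{equation}

\subsection{IceCube}

Let $a(E_\nu,\theta)$ be the SM effective area before attenuation, summed
over flavors. For the livetime $T=4605$ days,
\begin{equation}
\mathcal E_{\rm IC}^{\rm SM}=2\pi T\int_{-1}^1d\cos\theta\;
a(E_\nu,\theta)\,e^{-\sigma_{\rm CC}X(\theta)} .
\end{equation}
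We do not need the angular dependence of $a$. We assume only that, for
$0\leqslant Z\leqslant1$ and $E_\nu$ in the window,
\begin{equation}\label{cap}
a(E_\nu,\theta)-a(ZE_\nu,\theta)\leqslant(1-Z)\,\sigma_{\rm CC}\,
\mathcal N,\qquad \mathcal N=9.03\times10^{40}\,\varepsilon^{0.36}.
\end{equation}
At $Z=0$, where $a(0,\theta)=0$, this says that the effective target
contains at most $\mathcal N$ nucleons in any direction. The other values
of $Z$ follow if $a$ grows no faster than $E_\nu$. A steeper growth is
allowed where $a$ is well below $\sigma_{\rm CC}\mathcal N$.

The value of $\mathcal N$ is an upper estimate, obtained as follows. For
the transverse area we take 2 km$^2$. This is twice the physical area,
and the design simulation \cite{ICarea} reaches it only for leptons above
$10^{19}$ eV. For the thickness of the target we take
\begin{equation}\label{ell}
\ell=\frac{1.18}{\beta_\mu}\ln\frac{E_\nu}{0.3\ \mathrm{PeV}}
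+\frac{\ln(1+\beta_\tau\lambda_\tau)}{\beta_\tau}
+6.3\times10^5\ \mathrm{g/cm^2}.
\end{equation}
The first term is the muon range, with 18\% added for muons from tau
decays. The second is the tau range, where
$\lambda_\tau=1.04\times10^7\varepsilon$ g/cm$^2$ is the decay length in
rock at the energy $0.8E_\nu$. The third counts CC and neutral current
showers of three flavors over 1.5 km water equivalent. We use the round
values $\beta_\mu=4\times10^{-6}$ and $\beta_\tau=5\times10^{-7}$
cm$^2$/g for the energy-loss coefficients (cf.~\cite{Dutta}).

At $\varepsilon=0.072$, 0.3, 1 and 2.6, eq.~\eqref{ell} gives
$\ell=(2.88,\ 4.55,\ 6.67,\ 8.66)\times10^6$ g/cm$^2$. It stays below
$7.5\times10^6\varepsilon^{0.36}$ g/cm$^2$ in the window. Multiplying
this by the area and by Avogadro's number gives $\mathcal N$.

Now let $Z(X)$ be the fraction of its energy that a neutrino keeps after
the gravitational interactions along a depth $X$, with $Z=0$ after black
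hole formation. Put $r=\rho_y\varepsilon^{0.64}$ and
$\bar\sigma=r\sigma_{\rm CC}$. The bound \eqref{sumrule} grows with
energy, so $\sigma_y(ZE_\nu)\leqslant\bar\sigma$ and
\begin{equation}\label{Z}
\frac{d\langle Z\rangle}{dX}=-\langle Z\,\sigma_y(ZE_\nu)\rangle
\geqslant-\bar\sigma\langle Z\rangle,\qquad\text{whence}\qquad
\langle Z\rangle\geqslant e^{-\bar\sigma X}.
\end{equation}
This covers any number of scatterings. The CC cross section also grows
with energy. Along every history, the probability to escape CC absorption
is therefore at least $e^{-\sigma_{\rm CC}X}$, with $\sigma_{\rm CC}$
taken at the initial energy. It follows that
$\mathcal E_{\rm IC}\geqslant2\pi T\int d\cos\theta\,
e^{-\sigma_{\rm CC}X}\langle a(ZE_\nu,\theta)\rangle$. By \eqref{cap} and
\eqref{Z},
\begin{equation}\label{loss}
\mathcal E_{\rm IC}^{\rm SM}-\mathcal E_{\rm IC}\leqslant
2\pi T\,\sigma_{\rm CC}\,\mathcal N J,\qquad
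J=\int_{-1}^1d\cos\theta\;e^{-\sigma_{\rm CC}X}
\left(1-e^{-\bar\sigma X}\right).
\end{equation}

The integral $J$ contains only geometry. The detector center lies at the
depth $d=1.95$ km in a 2.8 km layer of ice, at the distance
$R_d=6369$ km from the center of the Earth. Let $n_i$ and $n_r$ be the
nucleon densities of ice (0.92 g/cm$^3$) and rock (2.65 g/cm$^3$). The
horizontal distance from the detector to the surface is $L_h=158$ km, and
the tangent from the detector to the bedrock has the length $L_b=104$ km.

Consider first the chords that stay in ice. Their lengths $L$ run from
$d$ to $L_m=L_b+(L_b^2+L_h^2)^{1/2}=293$ km, and
$\cos\theta=(L_h^2-L^2)/(2R_dL)$. Since
$1-e^{-\bar\sigma X}\leqslant\bar\sigma X$, they contribute at most
$\bar\sigma X_s$ to $J$, where
\begin{equation}
X_s=\int X\,d\cos\theta=\frac{n_i}{2R_d}\left[\frac{L_m^2-d^2}{2}
+L_h^2\ln\frac{L_m}{d}\right]=7.3\times10^{29}\ \mathrm{cm^{-2}}.
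\end{equation}

For the chords that enter the rock, put $u=-R_d\cos\theta>L_b$. Then
\begin{equation}
X=n_i\left(u+\sqrt{u^2+L_h^2}\right)+2(n_r-n_i)\sqrt{u^2-L_b^2}.
\end{equation}
Differentiating and using $(1+z)^{-1/2}\geqslant1-z/2$, we find
\begin{equation}
\frac{dX}{du}\geqslant2n_r+\frac{(n_r-n_i)L_b^2-n_iL_h^2/2}{u^2}
\geqslant2n_r ,
\end{equation}
since the numerator is positive for the values above. Denser inner layers
of the Earth only increase $dX/du$. Thus
$|d\cos\theta/dX|\leqslant1/X_D$, where
$X_D=2R_dn_r=2.03\times10^{33}$ cm$^{-2}$. Extending the integral over
these chords to $0<X<\infty$ gives
\begin{equation}\label{J}
J\leqslant r\,\sigma_{\rm CC}X_s+\frac1{\sigma_{\rm CC}X_D}\,
\frac{r}{1+r}.
\end{equation}

We insert \eqref{J} into \eqref{loss}, multiply by $E_\nu^{-2}$ and
integrate over the window. This gives
$W_{\rm IC}\geqslant W_{\rm IC}^{\rm SM}-10^8\Delta$, with
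\begin{equation}
\Delta=\int_{0.072}^{2.6}d\varepsilon\left[
\frac{1.11\,\rho_y}{\varepsilon\,(1+\rho_y\varepsilon^{0.64})}
+0.200\,\rho_y\,\varepsilon^{-0.28}\right].
\end{equation}
The first term is integrated in the variable $\varepsilon^{-0.64}$, and
we obtain
\begin{equation}\label{Delta}
\Delta=\rho_y\left[1.74\,\ln\frac{5.39+\rho_y}{0.542+\rho_y}+0.51\right].
\end{equation}

\subsection{The bound}

Equations \eqref{kdef}, \eqref{WSM}, \eqref{WPAO} and \eqref{Delta} give
our main result,
\begin{equation}\label{main}
k<\frac{2.44\times10^{-8}}{12.59-\Delta+4.71\,\eta}\,.
\end{equation}
It depends on $n$ and $M_D$ through \eqref{rho}. As $M_D$ grows, $\Delta$
decreases and $\eta$ increases. The values in table~\ref{tab} therefore
hold for all larger $M_D$ as well. At large $M_D$ the bound tends to the
SM limit from the same data, $1.41\times10^{-9}$, with a correction of
order $M_D^{-4}$.

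\begin{table}[htb]
\centering
\caption{The bound \eqref{main} at the smallest $M_D$ allowed by
\eqref{LHC}. The last column is rounded upward. The bound of \cite{AK}
exceeds $6.4\times10^{-9}$ in every row.}
\label{tab}
\begin{tabular}{ccccccccc}
\hline
$n$ & $M_D$, TeV & $C_{\rm eik}$ & $C_{\rm BH}$ & $\rho_{\rm tot}$ &
$\rho_y$ & $\Delta$ & $\eta$ & $10^9k<$\\
\hline
2 & 11.2 & 4.93  & 1.15 & 0.026 & 0.010 & 0.05 & 0.91 & 1.5\\
3 & 8.5  & 6.57  & 2.37 & 0.114 & 0.051 & 0.22 & 0.68 & 1.6\\
4 & 7.1  & 9.87  & 3.87 & 0.360 & 0.166 & 0.68 & 0.36 & 1.8\\
5 & 6.4  & 13.64 & 5.58 & 0.762 & 0.356 & 1.33 & 0.17 & 2.1\\
6 & 5.9  & 17.70 & 7.43 & 1.379 & 0.651 & 2.17 & 0.08 & 2.3\\
\hline
\end{tabular}
\end{table}

Finally, we vary the inputs one at a time for the weakest entry, $n=6$.
\\
-- If $\mathcal N$ is doubled, for instance to leave room for
regenerated neutrinos, $\Delta$ doubles and $k<2.9\times10^{-9}$. \\
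-- If the cut $y\leqslant1/4$ is removed and every eikonal scattering is
counted as absorption, $\rho_y$ is replaced by $\rho_{\rm tot}$. Then
\eqref{cap} is needed only at $Z=0$, and $k<2.7\times10^{-9}$. \\
-- If the power law starts at $10^{17}$ eV, as in \cite{AK}, an exposure
that does not decrease with energy loses at most the fraction
$(1/72-1/100)/(1/72-1/2600)=0.288$ of \eqref{WSM}. Then
$k<3.4\times10^{-9}$. \\
-- If the KM3NeT event is counted, 2.44 is replaced by 4.36 \cite{FC} and
$k<4.1\times10^{-9}$. The SM limit is weakened by the same factor. \\
-- If gravitational processes start only at $\sqrt{\hat s}=3M_D$, each
$C$ is multiplied by $9^{\alpha-1}$ and $k<1.8\times10^{-9}$.

\section{Conclusions}

We have obtained the bound \eqref{main} on the diffuse UHE neutrino flux
in the ADD model. In the region allowed by the LHC it ranges from
$1.5\times10^{-9}$ for $n=2$ to $2.3\times10^{-9}$ for $n=6$. It is 2.8
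to 4.4 times below the bound of \cite{AK}. It is also below the SM limit
$3.5\times10^{-9}$ from the PAO alone.

The numerical gain comes from the larger data set, mainly that of
IceCube. What is new is the demonstration that these data keep most of
their strength in the ADD model. The momentum sum rule limits the
gravitational cross sections through \eqref{sumrule}. The geometry of the
Earth then limits the loss of exposure through \eqref{loss} and
\eqref{J}. As a result, at least 81\% of the IceCube exposure to the flux
\eqref{flux} in the window survives in the region \eqref{LHC}.

Our bound is not stronger than the SM limit from the same data. No bound
valid for all $M_D$ can be, because the SM is recovered as
$M_D\to\infty$. The remaining gap is 3\% for $n=2$ and at most a factor
of about 1.6 for $n=6$.

The result is conditional on the attenuation approximation, on the
monotonicity of $h$ and $v$, and on the acceptance bound \eqref{cap}. The
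last is supported by the estimate \eqref{ell} and has not been checked
against a simulation of the 12.6-year event selection. The exposures
\eqref{WSM} are inferred to two digits, and their systematic errors are
not included.

\end{document}
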